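\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cx{\mathbb{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cP{\mathcal{P}}
\newcommand\sD{\mathscr{D}}
\newcommand\sL{\mathscr{L}}
\newcommand\sO{\mathscr{O}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fg{\mathfrak{g}}
\newcommand\DR{\mathrm{DR}}
\newcommand\gr{\mathrm{gr}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\nd{\mathrm{nondeg}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\ten{\otimes}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\pd{\partial}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\brhh{\llbracket\hbar^2\rrbracket}

\newtheorem{theorem}{Theorem}[section]
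\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that the self-dual $E_0$ quantisations of a non-degenerate $(-1)$-shifted Poisson structure on a derived Artin $N$-stack are classified by even power series in de Rham cohomology. After passing to jets, the de Rham complex is central in the algebra of differential operators. Modulo this centre, first-order quantisations extend uniquely to all orders, and differentiating the curvature with respect to $\hbar$ then splits off the centre.
\end{abstract}

\title[A central splitting for $(-1)$-shifted quantisations]{A central splitting for quantisations of $(-1)$-shifted symplectic structures}
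\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By \cite{poisson,CPTVV}, a $(-1)$-shifted symplectic structure \cite{PTVV} on a derived Artin $N$-stack $\fX$ amounts to a non-degenerate $(-1)$-shifted Poisson structure $\pi=\sum_{j\ge2}\pi_j$. An $E_0$ quantisation of a line bundle $\sL$ perturbs its differential by a series $\Delta=\sum_{j\ge 2}\Delta_j\hbar^{j-1}$, where $\Delta_j$ is a differential operator of order at most $j$ with symbol $\pi_j$. The main theorem of Pridham's paper \cite{DQvanish} (Proposition 4.6 there) applies when $\sL^{\ten2}$ is a right $\sD$-module, for instance when $\sL$ is a square root of the dualising bundle. It describes the space of non-degenerate self-dual quantisations by a canonical equivalence
\[
Q\cP(\sL,-1)^{\nd,sd}\simeq \cP(\fX,-1)^{\nd}\times\mmc(\hbar^2\DR(\fX/R)\brhh).
\]

The proof in \cite{DQvanish} attaches to each $\Delta$ a map $\mu(-,\Delta)$, defined on a non-commutative resolution of the de Rham algebra, and studies the equation $\mu(\omega,\Delta)\simeq\hbar^2\pd\Delta/\pd\hbar$. This equation is non-linear in $\Delta$. Solving it takes a convolution filtration, the derivative $\nu$ of $\mu$, an estimate for the homotopy eigenvalues of $\nu$, and obstruction towers for the space of solutions, which are then built again for diagrams. The recent account in \cite[\S1.3]{DQexact} follows the same route.

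We replace $\mu(-,\Delta)$ with an inclusion which does not depend on $\Delta$, and none of those steps is then needed. Taking jets turns the DGLA $Q$ of quantised polyvectors into a quasi-isomorphic DGLA $\cJ Q$ in which $Z=\hbar^{-1}\DR\brh$ is central (Lemma \ref{centrelemma}). Non-degeneracy makes $\cJ Q/Z$ acyclic for the twisted differential $\delta_\Delta$. So a first-order quantisation extends uniquely modulo $Z$, and we can write
\[
\hbar\frac{\pd\Delta}{\pd\hbar}=z+\delta_\Delta u,\qquad z\in Z.
\]
The curvature $\kappa$ of $\Delta$ is central, so applying $\delta_\Delta$ gives
\[
\hbar\frac{\pd\kappa}{\pd\hbar}=\delta z.
\]
Hence $\Delta$ is a quantisation exactly when the part of $z$ in positive powers of $\hbar$ is closed. That part can be prescribed freely by adding central terms to $\Delta$ (Lemma \ref{keylemma}), and this is the classification.

Section \ref{affinesn} carries this out for derived affines. The argument is strictly natural, so it passes to stacks as it stands, and Section \ref{stacksn} deduces that
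\[
Q\cP(\sL,-1)^{\nd}\simeq (Q\cP(\sL,-1)^{\nd}/G^2)\times\mmc(\hbar^2\DR(\fX/R)\brh)
\]
for every line bundle $\sL$ (Proposition \ref{stackprop}), the first factor being the space of first-order quantisations. Section \ref{sdsn} obtains the main theorem (Theorem \ref{mainthm}) by the same parity argument as \cite{DQvanish}. It ends with two complements: we identify the canonical quantisation of a derived critical locus, and we check that our equivalence is the one constructed in \cite{DQvanish}.

The ingredients have a long history. The use of $\hbar\pd/\pd\hbar$ to remove obstructions is due to De Wilde and Lecomte \cite{DWL}, and Deligne \cite{Del} related it to the derivative of Fedosov's class. Solving the Maurer--Cartan equation up to central curvature is Fedosov's method \cite{Fed}; see also \cite{BK}. The jet resolution is Grothendieck's linearisation \cite{Gr}, and forms of it appear in derived geometry in \cite{CPTVV,GG}. Besides \cite{DQvanish}, the closest work is \cite{DQexact}. It quantises \emph{exact} shifted symplectic structures using pairs $(\Delta,u)$ with $z=0$, and adapts the method of De Wilde and Lecomte to settings, such as the analytic and smooth ones, where the de Rham theorem holds. What we add is the splitting of Lemma \ref{keylemma}, which together with jets gives the whole classification over any base of characteristic $0$, with no local exactness.

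From \cite{DQvanish} we take the definitions of the spaces in the theorem, including the involution, and with them the \'etale functoriality of polyvectors from \cite{poisson} on which those definitions rest. We do not reprove the additional statement of \cite[Proposition 3.14]{DQvanish} about degenerate solutions of the compatibility equation, which is not part of the theorem above.

\tableofcontents

\section{Splitting quantisations on derived affine schemes}\label{affinesn}

This section reduces affine quantisation to a first-order problem. We fix a CDGA $R$ over $\Q$ and an $R$-CDGA $A$ whose underlying graded algebra is flat and formally smooth over that of $R$. This holds when $A$ is cofibrant, and it makes $\Omega^1:=\Omega^1_{A/R}$ projective as a graded module. All differentials are written $\delta$, and signs follow the Koszul rule.

\subsection{Weights and quantised polyvectors}

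\subsubsection{Maurer--Cartan spaces}

A \emph{weighted} complex is a product $V=\prod_wV_w$ of complexes, with $V_w=0$ for $w\ll0$. Maps preserve weights, and brackets and actions add them. We put $V_+:=\prod_{w\ge1}V_w$, and write $E$ for the operator which multiplies $V_w$ by $w$. Thus $E$ is invertible on $V_+$.

For an element $x$ of degree $1$ in a weighted DGLA, set $\kappa(x):=\delta x+\frac12[x,x]$ and $\delta_x:=\delta+[x,-]$. The Jacobi identity and the fact that $E$ is a derivation give
\begin{equation}\label{bianchi}
\delta_x^2=[\kappa(x),-],\qquad \delta_x\kappa(x)=0,\qquad E\kappa(x)=\delta_x(Ex).
\end{equation}
When $\kappa(x)=0$, we write $V_x$ for a module $V$ with differential $\delta_x$.

Let $C_n$ be the CDGA of polynomial forms on the $n$-simplex, and $C_n^\pd$ the ideal of forms vanishing on the boundary, so $C_0^\pd=\Q$. Polynomial forms extend from subcomplexes and compute rational cohomology \cite{BG}. We write $V\hten C:=\prod_w(V_w\ten_\Q C)$.

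\begin{definition}
For a DGLA $L$ which is positively weighted or abelian, $\mmc(L)$ is the simplicial set whose $n$-simplices are the $x\in(L\hten C_n)^1$ with $\kappa(x)=0$.
\end{definition}

The functor $\mmc$ sends quasi-isomorphisms to weak equivalences and preserves homotopy limits. Indeed, it is the derived mapping space, in the model structure of \cite{Hin} with weights, out of the cofibrant DGLA freely generated by the components $x_1,x_2,\ldots$ of a Maurer--Cartan element.

\subsubsection{Quantisations}

\begin{definition}\label{Qdef}
An \emph{almost commutative} algebra on $A$ is a DGAA $\sD$ over $R$ with a multiplicative filtration $0=F_{-1}\sD\subset A=F_0\sD\subset F_1\sD\subset\cdots$ such that $[F_p\sD,F_q\sD]\subset F_{p+q-1}\sD$. Giving $\hbar$ weight $1$, we obtain weighted DGLAs
\[
Q:=\prod_{p\ge0}F_p\sD\,\hbar^{p-1},\qquad P:=Q/\hbar Q=\prod_{p\ge0}\gr_p\sD,
\]
where $\gr_p\sD$ has weight $p-1$. The spaces of quantisations, truncated quantisations and Poisson structures are
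\[
Q\cP:=\mmc(Q_+),\qquad Q\cP/G^k:=\mmc((Q/\hbar^k)_+),\qquad \cP:=\mmc(P_+).
\]
We allow $k=\infty$, with $\hbar^\infty=0$.
\end{definition}

\begin{example}\label{Dex}
Let $A$ be cofibrant and let $M$ be a strict line bundle, meaning an $A$-module whose underlying graded module is projective of rank $1$. The algebra $\sD(M)$ of $R$-linear differential operators on $M$, filtered by order, is almost commutative, with $\gr_p\sD(M)=\HHom_A(\Symm^p_A\Omega^1,A)$. Here $Q_+$ is the DGLA $\tilde F^2Q\widehat{\mathrm{Pol}}(M,-1)$ of \cite{DQvanish}, and the three spaces are $Q\cP(M,-1)$, $Q\cP(M,-1)/G^k$ and $\cP(A,-1)$. A Poisson structure $\pi$ is \emph{non-degenerate} if $\Omega^1$ is perfect and $\pi_2^\sharp\colon\Omega^1[-1]\to\HHom_A(\Omega^1,A)$ is a quasi-isomorphism.
\end{example}

\begin{definition}
Let $S:=\bigoplus_p\Omega^p_{A/R}[-p]$ be the de Rham algebra, whose differential is the sum of the internal differential and the de Rham differential $d$. Its completion $\prod_p\Omega^p_{A/R}[-p]$ is denoted by $\DR=\DR(A/R)$.

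For a Poisson structure $\pi$, the complex $P_\pi$ is a CDGA under the product of symbols. Define a CDGA map $\mu_\pi\colon\DR\to P_\pi$ by $a\mapsto a$ and $da\mapsto[\pi,a]$.
\end{definition}

Non-degeneracy enters only through the usual comparison of de Rham and Poisson cohomology (cf.\ \cite[Proposition 1.26]{poisson}).

\begin{lemma}\label{mulemma}
In Example \ref{Dex}, $\mu_\pi$ is a quasi-isomorphism for non-degenerate $\pi$.
\end{lemma}
\begin{proof}
Both sides are complete for the filtrations by $p$. On the $p$th graded pieces, the map is $\Symm^p\pi_2^\sharp$ followed by $\Symm_A^p\HHom_A(\Omega^1,A)\to\HHom_A(\Symm_A^p\Omega^1,A)$. This is a quasi-isomorphism because $\pi_2^\sharp$ is one and $\Omega^1$ is cofibrant and perfect.
\end{proof}

\subsection{Jets and the centre}\label{jetsn}

We now resolve $Q$ so that it contains the de Rham complex in its centre.

\begin{definition}
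Let $B:=S\ten_RA$, regarded as an $A$-algebra through the second factor. Let $I$ be the kernel of the CDGA map $B\to A\ten_RA\to A$, so $I$ is generated by the elements $a\ten1-1\ten a$ and $da\ten1$. For an $A$-module $N$, set
\[
\cJ N:=\varprojlim_n\,(B/I^n)\ten_AN=\varprojlim_n\,(S\ten_RN)/I^n(S\ten_RN).
\]
\end{definition}

\begin{lemma}\label{poincare}
The functor $\cJ$ is exact, and $v\mapsto1\ten v$ is a quasi-isomorphism $N\to\cJ N$. The map $s\mapsto s\ten1$ extends to an injection $\DR\to\cJ A$.
\end{lemma}
\begin{proof}
As a graded module, $V:=I/I^2$ is $\Omega^1\oplus\Omega^1[-1]$. The de Rham differential maps the first summand isomorphically to the second, so $V$ is a contractible $A$-module.

As a graded algebra, $B$ is formally smooth over $A$. Hence $B\to B/I^2=A\oplus V$ lifts to graded $A$-algebra maps $B\to\Symm_A(V)/(V)^{n+1}$. These give left inverses to the natural surjections $\Symm_A^nV\to I^n/I^{n+1}$, which are therefore isomorphisms. So $I^n/I^{n+1}$ is projective as a graded module, and contractible for $n>0$. The first two claims follow, since the towers defining $\cJ$ are surjective.

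Multiplication $S\ten_RA\to S$ is a map of graded algebras sending $I$ into $\bigoplus_{p\ge1}\Omega^p_{A/R}[-p]$. Its completion is a left inverse to $\DR\to\cJ A$.
\end{proof}

\begin{definition}
Regarding each $F_p\sD$ as a left $A$-module, put
\[
\cJ Q:=\prod_{p\ge0}\cJ(F_p\sD)\,\hbar^{p-1},\qquad \cJ P:=\prod_{p\ge0}\cJ(\gr_p\sD),\qquad Z:=\hbar^{-1}\DR\brh.
\]
\end{definition}

\begin{lemma}\label{centrelemma}
$\cJ Q$ is a weighted DGLA over $\Q[\hbar]$ with $\cJ Q/\hbar=\cJ P$, and the maps $Q/\hbar^k\to\cJ Q/\hbar^k$ are quasi-isomorphisms of DGLAs. The subcomplex $Z\subset\cJ Q$ is central, and $\hbar$ acts injectively on $\cJ Q/Z$.
\end{lemma}
\begin{proof}
In the algebra $S\ten_R\sD$, the commutator with an element of $B$ lowers order by one. Induction on $n$ thus gives
\[
(S\ten F_p\sD)\,I^n\subset I^{n-p}(S\ten F_p\sD),
\]
where $I^j=B$ for $j\le0$. So multiplication is continuous, and extends to associative products $\cJ(F_p\sD)\times\cJ(F_q\sD)\to\cJ(F_{p+q}\sD)$. By continuity, $\DR$ is central and commutators vanish in $\cJ(\gr_{p+q}\sD)$. By exactness of $\cJ$, they lie in $\cJ(F_{p+q-1}\sD)$, which defines the bracket. The remaining claims follow from Lemma \ref{poincare}, which in particular gives inclusions $\DR\subset\cJ(F_0\sD)\subset\cJ(F_1\sD)\subset\cdots$.
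\end{proof}

\begin{lemma}\label{acycliclemma}
If $\mu_\pi$ is a quasi-isomorphism, then $(\cJ P/\DR)_\pi$ is acyclic.
\end{lemma}
\begin{proof}
The inclusion $P_\pi\to(\cJ P)_\pi$ is a quasi-isomorphism, by Lemma \ref{poincare} and the complete filtration by weight. Define $r(s\ten v):=\mu_\pi(s)v$. This is multiplicative and sends $I$ into $\prod_{p\ge1}\gr_p\sD$, so it extends continuously to $r\colon(\cJ P)_\pi\to P_\pi$. It is a chain map because $\mu_\pi$ is one and $\delta_\pi$ is a derivation. As $r$ is left inverse to the inclusion, it is a quasi-isomorphism. Its restriction to $\DR$ is $\mu_\pi$, so $\DR\to(\cJ P)_\pi$ is a quasi-isomorphism as well.
\end{proof}

\subsection{Splitting off the centre}\label{splitsn}

This subsection uses jets only through the statements of Lemmas \ref{centrelemma} and \ref{acycliclemma}. Fix a union $\cP^\nd$ of path components of $\cP$ at whose vertices $\mu_\pi$ is a quasi-isomorphism; in Example \ref{Dex} we take the non-degenerate components. For any space over $\mmc(\cJ P_+)\simeq\cP$, the superscript $\nd$ denotes the part lying over these components.

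We first note that acyclicity persists in simplicial families.

\begin{lemma}\label{familylemma}
Let $V$ be a weighted module over a positively weighted DGLA $\fg$, and $x$ a vertex of $\mmc(\fg)$ with $V_x$ acyclic. Then $(V\hten C_n^\pd)_y$ is acyclic for every $n$-simplex $y$ in the path component of $x$.
\end{lemma}
\begin{proof}
For $n\ge1$, let $K\subset C_n$ consist of the forms vanishing on every face except the $i$th. Horns are contractible, so $K$ is acyclic, and the weight filtration shows that $(V\hten K)_y$ is acyclic. Restriction to the $i$th face gives an exact sequence $0\to C_n^\pd\to K\to C_{n-1}^\pd\to0$. So the conclusion holds for $y$ if and only if it holds for the face $\pd_iy$, and it therefore holds throughout the component.
\end{proof}

\begin{definition}\label{Wdef}
For $2\le k\le\infty$, write
\[
L:=\cJ Q/\hbar^k,\qquad Z_L:=Z/\hbar^k\subset L,\qquad \bar L:=L/Z_L.
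\]
Let $\bar W_k$ be the simplicial set whose $n$-simplices are the pairs $\bar\Delta\in\mmc(\bar L_+)^\nd_n$, $u\in(L\hten C_n)^0$ satisfying
\[
E\bar\Delta=\delta_{\bar\Delta}u\quad\text{in }\bar L\hten C_n.
\]
Let $W_k$ be its pullback along $\mmc(L_+)\to\mmc(\bar L_+)$. Thus $W_k$ consists of the pairs $(\Delta,u)$ with $\Delta\in\mmc(L_+)^\nd$ for which $z:=E\Delta-\delta_\Delta u$ lies in $Z_L\hten C_n$. We write $z_+$ for the positive weight part of $z$, and set $\omega=\sum_{i\ge0}\omega_i\hbar^i:=\hbar z$.
\end{definition}

Since $Z_+=\hbar^2Z$, the DGLA $(\cJ Q/\hbar^2)_+$ is a quotient of $\bar L_+$.

\begin{lemma}\label{liftlemma}
The maps
\[
\bar W_k\to\mmc(\bar L_+)^\nd\to\mmc((\cJ Q/\hbar^2)_+)^\nd
\]
are trivial fibrations. Hence so is $W_k\to\mmc(L_+)^\nd$.
\end{lemma}
\begin{proof}
For $0\le i<k$, the module $V(i):=\hbar^i\bar L/\hbar^{i+1}\bar L$ is $\cJ P/\DR$ with its weights raised by $i$. By Lemmas \ref{acycliclemma} and \ref{familylemma}, $(V(i)\hten C_n^\pd)_y$ is acyclic for every $n$-simplex $y$ of $\mmc(\cJ P_+)^\nd$. By $\hbar$-adic completeness, $(\bar L\hten C_n^\pd)_{\bar\Delta}$ is acyclic for every $n$-simplex $\bar\Delta$ of $\mmc(\bar L_+)^\nd$.

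For the first map, take such a $\bar\Delta$ and a solution $u$ on the boundary, and extend $u$ arbitrarily over the simplex. Then $E\bar\Delta-\delta_{\bar\Delta}u$ lies in $\bar L\hten C_n^\pd$, and is closed by \eqref{bianchi}. It thus equals $\delta_{\bar\Delta}v$ for some $v\in L\hten C_n^\pd$, and $u+v$ is the required solution.

The second map is the composite of the tower of maps
\[
\mmc((\bar L/\hbar^{i+1})_+)^\nd\to\mmc((\bar L/\hbar^i)_+)^\nd,\qquad 2\le i<k.
\]
For $i\ge2$ all weights of $V(i)$ are positive, so the kernel of the underlying DGLA map is the whole abelian ideal $V(i)$. Given an $n$-simplex $y$ of the target and a lift of its boundary, choose an element $\tilde y$ of degree $1$ compatible with both. Then $\kappa(\tilde y)$ lies in $V(i)\hten C_n^\pd$, and is closed by \eqref{bianchi}. It thus equals $\delta_yv$ for some $v\in V(i)\hten C_n^\pd$, and $\tilde y-v$ is the required lift.
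\end{proof}

\begin{lemma}\label{keylemma}
On $W_k$ the element $z$ is closed, and $(\Delta,u)\mapsto((\bar\Delta,u),z_+)$ is an isomorphism of simplicial sets
\[
W_k\cong\bar W_k\times\mmc(Z_{L,+}).
\]
\end{lemma}
\begin{proof}
We omit $\hten\, C_n$ from the notation. Fix $(\bar\Delta,u)\in\bar W_k$ and let $\Delta\in L_+^1$ be any lift of $\bar\Delta$. Then $\kappa(\Delta)\in Z_{L,+}$ and $z:=E\Delta-\delta_\Delta u\in Z_L$ are central, so \eqref{bianchi} gives
\[
E\kappa(\Delta)=\delta_\Delta(E\Delta)=\delta_\Delta z+[\kappa(\Delta),u]=\delta z.
\]
Since $E$ is invertible in positive weights, the conditions $\kappa(\Delta)=0$, $\delta z=0$ and $\delta z_+=0$ are equivalent.

The other lifts are $\Delta+c$ with $c\in Z_{L,+}^1$, and this change replaces $z$ with $z+Ec$. So $\Delta\mapsto z_+$ is a bijection from the set of all lifts to $Z_{L,+}^1$, under which Maurer--Cartan lifts correspond to cocycles.
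\end{proof}

\begin{proposition}\label{affineprop}
For $2\le k\le\infty$, truncation and the coefficients $\omega_i$ give a weak equivalence
\[
Q\cP^\nd/G^k\simeq(Q\cP^\nd/G^2)\times\prod_{2\le i<k}\mmc(\DR\,\hbar^i).
\]
It is realised by a zigzag which commutes with truncation in $k$ and is strictly natural in $(R,\sD,\cP^\nd)$.
\end{proposition}
\begin{proof}
Lemmas \ref{liftlemma} and \ref{keylemma} give trivial fibrations
\begin{equation}\label{zigzag}
\mmc((\cJ Q/\hbar^k)_+)^\nd\longleftarrow W_k\longrightarrow\mmc((\cJ Q/\hbar^2)_+)^\nd\times\mmc(Z_{L,+}).
\end{equation}
By Lemma \ref{centrelemma}, the maps $Q\cP/G^j\to\mmc((\cJ Q/\hbar^j)_+)$ are weak equivalences for all $j$. Finally, $z_+=\sum_{2\le i<k}\omega_i\hbar^{i-1}$. None of these spaces or maps involves a choice.
\end{proof}

\begin{remark}\label{classrmk}
For a non-degenerate quantisation $\Delta$, we have seen that $Z\to(\cJ Q)_\Delta$ is a quasi-isomorphism, and so is $Q_\Delta\to(\cJ Q)_\Delta$ by the weight filtration. The class $[\hbar^{-1}\omega]\in\mathrm{H}^1(Z)$ is thus the one corresponding to $[E\Delta]\in\mathrm{H}^1(Q_\Delta)$.
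\end{remark}

\section{Splitting quantisations on derived Artin $N$-stacks}\label{stacksn}

Quantisations on stacks are defined using charts, which are CDGAs in the Deligne--Mumford case and stacky CDGAs in the Artin case. We check that \S\ref{splitsn} applies to stacky CDGAs, and then use naturality.

\subsection{Stacky charts}

A stacky CDGA \cite[\S3]{poisson} is a commutative $R$-algebra $A^\bullet_\bullet$ in chain cochain complexes, with $R$ placed in cochain degree $0$. A map of such complexes is a \emph{levelwise} quasi-isomorphism if it is a quasi-isomorphism in each cochain degree. The functor
\[
(\hTot V)^m:=\bigoplus_{i<0}V^i_{i-m}\oplus\prod_{i\ge0}V^i_{i-m}
\]
is exact and lax symmetric monoidal. It sends levelwise quasi-isomorphisms to quasi-isomorphisms, because its filtration by cochain degree is exhaustive and complete.

The charts used in \cite[\S3]{DQvanish} are cofibrant, hence flat and formally smooth as bigraded algebras, and lie in non-negative cochain degrees. By the standing assumptions of \cite[\S3.2]{DQvanish}, $\Omega^1$ is cofibrant after forgetting the cochain differential, and $(\Omega^1\ten_AA^0)^i$ is acyclic for all $i$ greater than some $c$.

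For an almost commutative algebra $\sD$ on $A$ in chain cochain complexes, such as $\sD(M)$, one defines $Q$, $P$ and the associated spaces as before, applying $\hTot$ in each weight. The complex $\DR$ is the product total complex of forms. A Poisson structure on $A$ is non-degenerate if $\hTot(\Omega^1\ten_AA^0)$ is perfect over $A^0$ and
\[
\pi_2^\sharp\colon\hTot(\Omega^1\ten_AA^0)[-1]\to\hTot\cHom_A(\Omega^1,A^0)
\]
is a quasi-isomorphism, where $\cHom$ is the internal Hom of chain cochain complexes.

We form $S$ and $\cJ$ in chain cochain complexes, treating $d$ as part of the chain differential. We then define $\cJ Q$ and $\cJ P$ by applying $\hTot$ in each weight.

\begin{lemma}\label{stackylemma}
Lemmas \ref{mulemma}, \ref{centrelemma} and \ref{acycliclemma} hold for stacky charts. Hence so does Proposition \ref{affineprop}.
\end{lemma}
\begin{proof}
The proofs of Lemmas \ref{poincare} and \ref{centrelemma} apply before totalisation. The quasi-isomorphisms are levelwise, because the contraction of $I/I^2$ preserves cochain degree. The completion of $S$ lies in non-negative cochain degrees, so $\hTot$ takes it to $\DR$. Applying $\hTot$ thus gives Lemma \ref{centrelemma}.

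The components of $\mu_\pi$ and $r$ with values in $\hTot\gr_q\sD$ involve at most $q$ factors taken from $\pi_2,\ldots,\pi_{q+1}$. Each $\pi_j$ is bounded below in cochain degree, so these components lower cochain degree by a bounded amount. They therefore extend to $\hTot$, and the proof of Lemma \ref{acycliclemma} applies.

Lemma \ref{mulemma} in this setting belongs to \cite[\S3]{poisson}, but we include a proof. Put $K:=(\Omega^1)^{\ten_Ap}$. For each $A$-module $N$, the pairing $\pi_2^{\ten p}$ gives a map
\[
\phi_N\colon\hTot(K\ten_AN)[-p]\to\hTot\cHom_A(K,N)
\]
between exact functors of $N$. Up to a non-zero scalar, the $p$th graded piece of $\mu_\pi$ is the $\Sigma_p$-invariant part of $\phi_A$, so it suffices to show that $\phi_A$ is a quasi-isomorphism.

Suppose that $N$ lies in a single cochain degree, so is an $A^0$-module. Up to homotopy we may then replace $\Omega^1$ with the truncation of $\Omega^1\ten_AA^0$ in cochain degrees $\le c$. Its total complex is cofibrant and perfect over $A^0$, so $\phi_N$ is a quasi-isomorphism by non-degeneracy. It follows that the cone of $\phi_A$ is the homotopy limit over $q$ of the cones of $\phi_{A^{\ge q}}$.

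Now $K\ten_AA^0$ is levelwise contractible above degree $pc$. Filtering $A^{\ge q}$ by cochain degree, we see that $\cHom_A(K,A^{\ge q})$ is levelwise acyclic below degree $q-pc$, as is $K\ten_AA^{\ge q}$. Once those degrees are discarded, both towers are eventually zero in each cochain degree, so their product total complexes have acyclic homotopy limits. Thus the cone of $\phi_A$ is acyclic.
\end{proof}

\subsection{Diagrams and descent}

We recall the definition of the global spaces from \cite[\S\S2.3, 3.4]{DQvanish}. Differential operators are not functorial, so one considers \emph{strings}
\[
A(0)\twoheadrightarrow A(1)\twoheadrightarrow\cdots\twoheadrightarrow A(m)
\]
of homotopy formally \'etale surjections of charts, together with a strict line bundle $M(0)$ and its base changes $M(i)$. The algebra $\sD(M)$ of a string consists of the tuples of differential operators on the $M(i)$ which commute with the maps $M(i)\to M(i+1)$. Its symbols are the compatible tuples of polyvectors, and these project quasi-isomorphically to the polyvectors on $A(0)$ \cite[\S\S2--3]{poisson}.

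Suppose that $\Phi$ is a functor from strings to spaces whose value on each string is equivalent, by projection, to its value on the first term. Then $\Phi$ defines an $\infty$-functor on charts with line bundles. Given a line bundle $\sL$ on $\fX$, the space $\Phi(\sL)$ consists of its derived global sections over the charts which are \'etale over $\fX$ and carry a strict model of $\sL$. This procedure is functorial in $\Phi$, and preserves weak equivalences and finite products. It produces $Q\cP(\sL,-1)/G^k$, $\cP(\fX,-1)$ and $\mmc(\DR(\fX/R))$ from their affine versions. As those satisfy descent, the global sections are just homotopy limits over charts. Non-degeneracy is tested on charts.

\begin{proposition}\label{stackprop}
Let $\sL$ be a line bundle on a derived Artin $N$-stack $\fX$ over $R$. For $2\le k\le\infty$ there are canonical maps
\[
\omega\colon Q\cP(\sL,-1)^\nd/G^k\to\prod_{0\le i<k}\mmc(\DR(\fX/R)\hbar^i),
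\]
compatible with truncation, which induce weak equivalences
\[
Q\cP(\sL,-1)^\nd/G^k\simeq(Q\cP(\sL,-1)^\nd/G^2)\times\prod_{2\le i<k}\mmc(\DR(\fX/R)\hbar^i).
\]
\end{proposition}
\begin{proof}
The algebra $\sD(M)$ of a string is almost commutative on $A(0)$. If a Poisson structure $\pi$ on the string is non-degenerate on $A(0)$, then $\mu_\pi$ is a quasi-isomorphism, because its composite with the projection to polyvectors on $A(0)$ is one. So Proposition \ref{affineprop} applies to every string, by Lemma \ref{stackylemma} in the stacky case.

Deleting or repeating terms of a string, applying an isomorphism of line bundles, and changing the base all give morphisms of almost commutative algebras. Hence $\omega$ is natural on strings, and the zigzag of Proposition \ref{affineprop} consists of natural weak equivalences between functors on strings. Every term satisfies the condition on $\Phi$ above, being equivalent to $Q\cP^\nd/G^k$. We now take global sections.
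\end{proof}

\section{The self-dual case}\label{sdsn}

We now remove the first-order factor from Proposition \ref{stackprop} by imposing self-duality, and then relate the result to vanishing cycles and to the map of \cite{DQvanish}.

\subsection{Parity}

Suppose that $\sL^{\ten2}$ is a right $\sD$-module. As in \cite[\S4.1]{DQvanish}, this gives a transposition $(-)^t$ on $\sD(\sL)$, a homotopy anti-involution which acts by $(-1)^p$ on symbols of order $p$. The formula $\Delta^*(\hbar):=-\Delta^t(-\hbar)$ then defines a homotopy action of $\Z/2$ on the tower of weighted DGLAs $Q/\hbar^k$. By definition, $Q\cP(\sL,-1)^{sd}$ is the space of homotopy fixed points in $Q\cP(\sL,-1)$. We write $(-)^{sd}$ for homotopy fixed points in general.

\begin{theorem}\label{mainthm}
Let $\fX$ be a derived Artin $N$-stack over $R$, and $\sL$ a line bundle with a right $\sD$-module structure on $\sL^{\ten2}$. The underlying Poisson structure and the coefficients $\omega_2,\omega_4,\ldots$ give a canonical weak equivalence
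\[
Q\cP(\sL,-1)^{\nd,sd}\simeq\cP(\fX,-1)^\nd\times\mmc(\hbar^2\DR(\fX/R)\brhh).
\]
In particular, the zero series singles out a self-dual quantisation of $\sL$ for each non-degenerate $(-1)$-shifted Poisson structure.
\end{theorem}
\begin{proof}
Let $\fg_k$ be the homotopy limit over charts of $(Q/\hbar^k)_+$, so that $\mmc(\fg_k)\simeq Q\cP(\sL,-1)/G^k$. The fibre of $\fg_{k+1}\to\fg_k$ is built from the terms $\gr_p\sD\,\hbar^{p+k-1}$, on which the involution acts by
\[
-(-1)^p(-1)^{p+k-1}=(-1)^k.
\]
Over $\Q$, the cohomology of homotopy fixed points is the invariant part of cohomology. So $\fg_{k+1}^{sd}\simeq\fg_k^{sd}$ for odd $k$, and $\fg_{k+1}^{sd}\simeq\fg_k^{sd}\times^h_{\fg_k}\fg_{k+1}$ for even $k$.

Apply $\mmc$, and write $Y_k:=Q\cP(\sL,-1)^\nd/G^k$. Since $\fg_0=0$, the case $k=0$ shows that the involution preserves non-degeneracy and that $Y_1^{sd}\simeq\cP(\fX,-1)^\nd$. For odd $k$ we have $Y_{k+1}^{sd}\simeq Y_k^{sd}$. For even $k\ge2$, Proposition \ref{stackprop} shows that truncation and $\omega_k$ identify $Y_{k+1}$ with $Y_k\times\mmc(\DR(\fX/R)\hbar^k)$, so
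\[
Y_{k+1}^{sd}\simeq Y_k^{sd}\times^h_{Y_k}Y_{k+1}\simeq Y_k^{sd}\times\mmc(\DR(\fX/R)\hbar^k).
\]
The theorem follows on taking the homotopy limit over $k$.
\end{proof}

\subsection{Derived critical loci}

Let $f$ be a function on a smooth complex variety $Y$ of dimension $m$. Its derived critical locus $X$ has structure sheaf $\sO_X=\Symm_{\sO_Y}(T_Y[1])$, with the Koszul differential. This acts by contraction on $M:=(\Omega_Y^*[m],df\wedge)$, which is a square root of the dualising bundle. We recover \cite[Lemma 4.8]{DQvanish} as follows.

\begin{proposition}\label{critprop}
For the standard Poisson structure on $X$, the canonical self-dual quantisation of $M$ is $\Delta=\hbar d_Y$, where $d_Y$ is the de Rham differential of $Y$.
\end{proposition}
\begin{proof}
Take \'etale co-ordinates $y_i$ on $Y$ with dual odd co-ordinates $\eta_i$, and trivialise $M$ by $dy_1\wedge\cdots\wedge dy_m$. Then $d_Y=\sum_i\pd_{y_i}\pd_{\eta_i}$, whose symbol is the standard Poisson structure. Transposition negates the co-ordinate vector fields, so it fixes $d_Y$, and $\Delta^*=\Delta$.

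Let $\theta$ be the first-order operator which multiplies $\Omega^j_Y$ by $j$. Then
\[
\delta_\Delta(\theta)=-df\wedge{}-\hbar d_Y,\qquad \delta_\Delta(\hbar^{-1}f)=df\wedge{},
\]
so $E\Delta=\delta_\Delta(-\theta-\hbar^{-1}f)$ globally. The quasi-isomorphisms of Remark \ref{classrmk} pass to derived global sections, so $[\omega]=0$, and Theorem \ref{mainthm} applies.
\end{proof}

\begin{remark}
After inverting $\hbar$, this quantisation is the twisted de Rham complex $(\Omega_Y^*(\!(\hbar)\!),df\wedge{}+\hbar d_Y)[m]$. By \cite[Theorem 1.1]{Sab}, its $j$th hypercohomology group is
\[
\bigoplus_{t\in\Cx}\mathbb{H}^{j+m-1}(f^{-1}(t),\phi_{f-t}\Cx)(\!(\hbar)\!).
\]
This is the hypercohomology of the perverse sheaf of vanishing cycles of \cite{BBDJS}, with scalars extended to $\Cx(\!(\hbar)\!)$, as in \cite[Proposition 4.9]{DQvanish}.
\end{remark}

\subsection{Comparison with the compatibility map}

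Nothing above depends on this subsection, which shows that our series $\omega$ is the one in \cite{DQvanish}.

For cofibrant $A$, let $U$ be the DGAA of non-commutative differential forms, that is, the normalised complex of $A^{\ten\bullet+1}$. Say that the element $[a_1,[\ldots,[a_{p-1},da_p]\ldots]]$ has length $p\ge1$. Let $F^nU$ be spanned by the products of such elements and elements of $A$ having total length at least $n$. This is the filtration by powers of the diagonal ideal, as one sees on monomials when $A$ is free, and then by passing to retracts. The completion of $U$ is the algebra $\DR'$ of \cite[Definition 1.26]{DQvanish}, and we write $\rho\colon\DR'\to\DR$ for the projection.

The compatibility map $\mu=\mu(-,\Delta)$ is the DGAA map with $\mu(a)=a$ and $\mu(da)=[\Delta,a]$. The series attached to $\Delta$ in \cite{DQvanish} is $\rho(\omega')$, for an essentially unique pair consisting of a cocycle $\omega'\in F^2\DR'\times\hbar\DR'\brh$ and a homotopy $v$, subject to a filtration condition, with
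\begin{equation}\label{compat}
\mu(\omega')-\hbar E\Delta=\delta_\Delta v.
\end{equation}

\begin{proposition}
Each solution of \eqref{compat} with $\Delta$ non-degenerate naturally determines a point $(\Delta,u)$ of $W_\infty$ with $\omega=\rho(\omega')$. Hence the equivalences of Proposition \ref{stackprop} and Theorem \ref{mainthm} agree with those of \cite{DQvanish}.
\end{proposition}
\begin{proof}
Regard $\rho$ and $\mu$ as DGAA maps $U\to(\hbar\cJ Q)_\Delta$, so $\rho(a)=a\ten1$ and $\mu(a)=1\ten a$. Define $H$ of degree $-1$ by
\[
H(a)=0,\qquad H(da)=\mu(a)-\rho(a),\qquad H(xy)=H(x)\mu(y)+(-1)^{\deg x}\rho(x)H(y).
\]
This respects the Leibniz relations in $U$ because $\mu-\rho$ is a $(\rho,\mu)$-derivation. Both $\delta_\Delta H+H\delta$ and $\mu-\rho$ are $(\rho,\mu)$-derivations and chain maps. They agree on $A$, so they are equal.

For an element $x$ of length $p$ as above, $\rho(x)$ and $H(x)=\pm\prod_i(\mu(a_i)-\rho(a_i))$ lie in $I^p$, while $\mu(x)$ has weights at least $\max(1,p-1)\ge p/2$. So the weight $w$ part of $H(F^nU)$ lies in $I^{n-2w}(S\ten F_w\sD)$, and $H$ extends to $\DR'\brh$. In the stacky case it extends to total complexes for the same reason as $r$ in Lemma \ref{stackylemma}.

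Now \eqref{compat} becomes $\hbar E\Delta=\rho(\omega')+\delta_\Delta(H\omega'-v)$, so we take $u:=\hbar^{-1}(H\omega'-v)$. This formula is natural in $\sD$ and holds with coefficients in $C_n$, so it applies to all simplices and all strings.
\end{proof}

In particular, the constant term $\omega_0$ is the image in $\DR$ of the constant term in \cite{DQvanish}, which is the symplectic structure associated to $\pi$ by \cite{poisson}.

\end{document}
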